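\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On simple transposed Poisson algebras of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

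\begin{abstract}
We classify the simple non-trivial transposed Poisson algebras of any dimension over any field of characteristic other than two. They correspond bijectively to triples $(A,L,\omega)$, where $L$ is a Lie algebra of derivations of a commutative algebra $A$ and an invertible $A$-module, $A$ is $L$-simple, and $\omega$ is a non-zero $A$-linear form on $L$. In finite dimension over a perfect field of characteristic $p>2$, only the algebras $\cW_n(q)$ over finite extensions of the field occur. This was known for algebraically closed fields with $p>3$, and it proves the conjecture of Fern\'andez Ouaridi for $p=3$. We also find the irreducible representations of all the algebras $\cW_n(q)$, $q\neq0$, over an algebraically closed field, including the non-unital ones. As further applications, we prove Sartayev's conjecture that transposed Poisson algebras are special Gelfand--Dorfman algebras, and we show that simple non-trivial transposed Poisson superalgebras have no odd part.
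\end{abstract}

\maketitle

\section{Introduction}

Transposed Poisson algebras were defined by Bai, Bai, Guo and Wu \cite{tpa}. Such an algebra is a vector space $\cP$ over a field $\F$ of characteristic $p\neq2$ that carries an associative commutative product $\circ$ and a Lie bracket, related by the transposed Leibniz rule
\[
2x\circ[y,z]=[x\circ y,z]+[y,x\circ z].
\]
The rule says that the multiplication operators of $\circ$ are $\frac12$-derivations of the bracket \cite{FKL}. The basic example comes from an associative commutative algebra $A$, a derivation $D$ and an element $q\in A$. It is the space $A$ with the operations
\begin{equation}\label{basic}
f\circ g=qfg,\qquad [f,g]=fD(g)-D(f)g,
\end{equation}
and we denote it by $A(D,q)$. For the divided power algebra $A=\cO(1;n)$ and its standard derivation one obtains the algebra $\cW_n(q)$, whose Lie algebra is the Zassenhaus algebra $\cW(1;n)$.

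A transposed Poisson algebra is \emph{simple} if no non-zero proper subspace is an ideal for both operations, and \emph{non-trivial} if both operations are non-zero. The classification of the simple algebras is Question~20 in the survey \cite{BFK}. Fern\'andez Ouaridi \cite{FO24} showed that the non-trivial ones have a simple Lie bracket, and that none of them is finite-dimensional over an algebraically closed field of characteristic zero. He then proved \cite[Theorem~3.5]{FO26} that over an algebraically closed field of characteristic $p>3$ the finite-dimensional non-trivial ones are the algebras $\cW_n(q)$. His proof identifies the Lie algebra by means of the results of \cite{DZ} on commutative $2$-cocycles, and then uses the $\frac12$-derivations of $\cW(1;n)$ found in \cite{Zus}. The case $p=3$ is left as \cite[Conjecture~3.6]{FO26}, and the representations of the non-unital algebras $\cW_n(q)$ are left open as well.

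Our main result, Theorem~\ref{main}, removes the assumptions on the dimension and on the field. It states that every simple non-trivial transposed Poisson algebra is a Lie algebra $L$ of derivations of an $L$-simple commutative algebra $A$, that $L$ is an invertible $A$-module, and that
\[
x\circ y=\omega(x)y\qquad\text{for some } 0\neq\omega\in\Hom_A(L,A).
\]
Every such triple $(A,L,\omega)$ occurs, and the algebra determines the triple up to isomorphism. In positive characteristic $L$ is free, so all the algebras have the form \eqref{basic}. In characteristic zero there are others. In finite dimension the answer becomes explicit (Theorem~\ref{findim}) and includes the conjecture for $p=3$. In infinite dimension the answer is necessarily in terms of differentially simple algebras, since every commutative algebra that is simple with respect to a non-zero derivation appears.

The proof uses no classification of Lie algebras. Its main step is that in \emph{every} transposed Poisson algebra the multiplication operators, together with their iterated commutators with inner derivations, generate a commutative algebra of $\frac12$-derivations. The idea of recovering an algebra of functions as operators on a Lie algebra is due to Razmyslov \cite{Raz}, see also \cite{PR}. For Lie algebras satisfying the standard identity of degree five, he built from alternating products of three inner derivations a commutative algebra satisfying the relations \eqref{LR} below, and used it to realize the simple ones by derivations. Filippov \cite{Fil} studied the $\frac12$-derivations of prime Lie algebras when $6$ is invertible. Here commutativity comes from the associativity of $\circ$, so neither primeness nor $p\neq3$ is needed. Differentially simple algebras play a similar role for Novikov--Poisson and Novikov algebras \cite{ZT,LPX}. Our relations make $\cP$ a Lie--Rinehart algebra \cite{Rin}; algebroid versions of the transposed Leibniz rule are considered in \cite{LaR}.

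Section~\ref{sec2} constructs the commutative algebra of operators. Section~\ref{sec3} contains the classification, first in general and then in finite dimension. Section~\ref{sec4} treats the isomorphisms between the algebras $\cW_n(q)$ and gives a complete invariant for the unital ones. In Section~\ref{sec5} we show that the representation theory of a simple algebra does not depend on $\omega$, and we list the irreducible representations of $\cW_n(q)$. Section~\ref{sec6} contains the applications to Gelfand--Dorfman algebras and to superalgebras.

\section{A commutative algebra of $\frac12$-derivations}\label{sec2}

Throughout, $\F$ is a field of characteristic $p\neq2$, possibly zero, and no restriction is placed on dimensions unless one is stated. Let $\cP$ be a transposed Poisson algebra. As in \cite{FO26}, put $P_xy=x\circ y$ and $Q_xy=[x,y]$. For $f\in\End(\cP)$ we write $fy$ for the image of $y$, and we set
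\[
x(f)=Q_xf-fQ_x\in\End(\cP).
\]
This defines an action of the Lie algebra $\cP$ by derivations of $\End(\cP)$, and by definition
\begin{equation}\label{leib}
[x,fy]=x(f)y+f[x,y].
\end{equation}
A subspace of $\End(\cP)$ is called \emph{stable} if it is invariant under this action. Let $\Delta$ be the space of $\frac12$-derivations, that is, of the maps $f$ with $2f[x,y]=[fx,y]+[x,fy]$. It contains the identity and all the operators $P_x$.

\begin{lemma}\label{sym}
The space $\Delta$ is stable. Moreover, $f\in\Delta$ if and only if $x(f)y=y(f)x$ for all $x,y\in\cP$.
\end{lemma}

\begin{proof}
If $D$ is a derivation of the bracket and $f\in\Delta$, then in
\[
2(Df-fD)[x,y]=D\bigl([fx,y]+[x,fy]\bigr)-2f\bigl([Dx,y]+[x,Dy]\bigr)
\]
the terms $[fx,Dy]$ and $[Dx,fy]$ cancel, and what remains shows that $Df-fD\in\Delta$. The second assertion follows from $x(f)y-y(f)x=[x,fy]+[fx,y]-2f[x,y]$.
\end{proof}

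\begin{lemma}\label{prod}
Let $f,g\in\Delta$ with $fg=gf$. The following conditions are equivalent.
\begin{enumerate}
\item $fg\in\Delta$.
\item $(gx)(f)=x(f)g$ for all $x\in\cP$.
\item $x(f)$ commutes with $g$ for all $x\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{sym}, condition i) says that $E(x,y)=x(fg)y-y(fg)x$ vanishes identically. Since $x(fg)=x(f)g+f\,x(g)$ and $x(g)y=y(g)x$, we have
\[
E(x,y)=x(f)gy-y(f)gx.
\]
As $y(f)gx=(gx)(f)y$, conditions i) and ii) are equivalent.

Now put $C(x,y)=x(f)gy-g\,x(f)y$. From $x(f)y=y(f)x$ we get $E(x,y)=C(x,y)-C(y,x)$. On the other hand,
\begin{align*}
C(x,y)&=[x,fgy]-f[x,gy]-g[x,fy]+gf[x,y]\\
&=fg[x,y]-\tfrac12\bigl([fx,gy]+[gx,fy]\bigr),
\end{align*}
where the two middle terms were expanded using $f,g\in\Delta$ and $fg=gf$. The last expression is skew-symmetric in $x,y$. Hence $E=2C$, and i) is equivalent to iii).
\end{proof}

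\begin{definition}
Let $\mathcal M(\cP)$ be the smallest stable subspace containing all the operators $P_y$. It is spanned by the operators $x_1(x_2(\cdots x_k(P_y)\cdots))$ with $k\geq0$. We denote by $\cA(\cP)$ the subalgebra of $\End(\cP)$ generated by $\mathcal M(\cP)$ and the identity.
\end{definition}

\begin{theorem}\label{structure}
For every transposed Poisson algebra $\cP$, the algebra $\cA(\cP)$ is commutative, stable and contained in $\Delta$. For all $f,g\in\cA(\cP)$ and $x,y\in\cP$ we have
\begin{gather}
x(f)y=y(f)x,\qquad (gx)(f)=g\,x(f),\label{LR}\\
P_{fx}=fP_x,\qquad P_{[x,y]}=x(P_y)-y(P_x).\label{form}
\end{gather}
\end{theorem}

\begin{proof}
Let $\Gamma$ be the space of all $f\in\Delta$ that commute with every $P_y$. It contains the operators $P_x$. For $f\in\Gamma$ we have $f(y\circ z)=fP_zy=P_zfy=(fy)\circ z$, so
\begin{equation}\label{centroid}
fP_y=P_{fy}\in\Delta.
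\end{equation}
By Lemma~\ref{prod}, $x(f)$ commutes with $P_y$. Together with Lemma~\ref{sym}, this shows that $\Gamma$ is stable. Therefore $\mathcal M(\cP)\subseteq\Gamma$.

Since $\cP$ acts by derivations, the centralizer of $\Gamma$ in $\End(\cP)$ is stable too. It contains every $P_y$, hence it contains $\mathcal M(\cP)$. Thus the elements of $\mathcal M(\cP)$ commute with each other, and $\cA(\cP)$ is commutative. It is stable because it is generated by a stable subspace.

If $f,g\in\cA(\cP)\cap\Delta$, then $x(f)\in\cA(\cP)$ commutes with $g$, and so $fg\in\Delta$ by Lemma~\ref{prod}. Hence $\cA(\cP)\cap\Delta$ is a subalgebra containing the generators. It follows that $\cA(\cP)\subseteq\Delta$, and then $\cA(\cP)\subseteq\Gamma$. Now Lemmas~\ref{sym} and~\ref{prod} give \eqref{LR}, and \eqref{centroid} gives the first relation in \eqref{form}.

Finally, the cyclic sum of the transposed Leibniz rule gives $x\circ[y,z]+y\circ[z,x]+z\circ[x,y]=0$. Therefore
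\[
\bigl(x(P_y)-y(P_x)\bigr)z=z(P_y)x-z(P_x)y=-y\circ[z,x]+x\circ[z,y]=z\circ[x,y].\qedhere
\]
\end{proof}

\section{Simple transposed Poisson algebras}\label{sec3}

We first construct a family of simple algebras, then show that there are no others, and finally make the result explicit in finite dimension. From now on, $A$ and $A'$ denote unital associative commutative algebras. Given a set $S$ of derivations, $A$ is \emph{$S$-simple} if its only $S$-stable ideals are $0$ and $A$.

\subsection{The algebras $\cP(A,L,\omega)$}

An $A$-module $L$ is \emph{invertible} if it is finitely generated and projective of rank one. Such a module is faithful and satisfies
\begin{equation}\label{rankone}
\lambda(x)y=\lambda(y)x\qquad\text{for all }\lambda\in\Hom_A(L,A),\ x,y\in L,
\end{equation}
as one sees by localizing at the prime ideals of $A$.

\begin{definition}
A \emph{simple triple} $(A,L,\omega)$ consists of an algebra $A$, a Lie subalgebra $L\subseteq\Der_\F(A)$ that is also an invertible $A$-submodule, and a non-zero $\omega\in\Hom_A(L,A)$, subject to the condition that $A$ is $L$-simple. We denote by $\cP(A,L,\omega)$ the Lie algebra $L$ with the product $x\circ y=\omega(x)y$.

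An \emph{isomorphism} from $(A,L,\omega)$ to $(A',L',\omega')$ is an algebra isomorphism $\varphi\colon A\to A'$ such that $\varphi L\varphi^{-1}=L'$ and $\omega'(\varphi x\varphi^{-1})=\varphi(\omega(x))$ for all $x\in L$.
\end{definition}

The simplicity of Lie algebras of derivations of this kind is well known, see Jordan \cite{Jor}. What we need has a short direct proof.

\begin{proposition}\label{construction}
Let $(A,L,\omega)$ be a simple triple. Then $\cP=\cP(A,L,\omega)$ is a simple non-trivial transposed Poisson algebra. If $A$ is identified with its image in $\End(L)$, then $\mathcal M(\cP)=\cA(\cP)=A$, and the action of $\cP$ on $\cA(\cP)$ is the given action of $L$ on $A$.
\end{proposition}

\begin{proof}
The product is commutative by \eqref{rankone}, and $(x\circ y)\circ z=\omega(x)\omega(y)z=x\circ(y\circ z)$. The identity \eqref{leib} holds in $\Der_\F(A)$, so the two meanings of $x(f)$ agree. Applying \eqref{rankone} to the form $x\mapsto x(f)$ and using Lemma~\ref{sym}, which involves only the bracket, we see that each $f\in A$ acts as a $\frac12$-derivation. In particular $P_x=\omega(x)$ does, so $\cP$ is a transposed Poisson algebra. Since $L$ is faithful and $\omega\neq0$, the product is non-zero. If the bracket were zero, \eqref{leib} would give $x(f)=0$ for all $x$ and $f$, that is, $L=0$.

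If $I$ is an ideal of $A$, then so is $I+L(I)$, because $g\,x(f)=(gx)(f)$. Starting from the non-zero ideal $\omega(L)$, we conclude that $\mathcal M(\cP)$ is a non-zero stable ideal of $A$. Hence $\mathcal M(\cP)=\cA(\cP)=A$.

Let $U$ be a non-zero ideal of $\cP$. It is invariant under all $P_x$ and $Q_x$, so it is an $A$-submodule. The span of the elements $u(f)$, with $u\in U$ and $f\in A$, is then a non-zero ideal of $A$. It is stable since $x(u(f))=[x,u](f)+u(x(f))$. So $1=\sum_iu_i(f_i)$ with $u_i\in U$, and every $y\in L$ satisfies $y=\sum_iu_i(f_i)y=\sum_iy(f_i)u_i\in U$.
\end{proof}

\begin{remark}\label{free}
Let $A$ be $D$-simple with $D\neq0$, and let $0\neq q\in A$. The ideal $\{f\in A:fD=0\}$ is proper and $D$-stable, so $AD$ is free with basis $D$. Setting $\omega(D)=q$ we get a simple triple, and $f\mapsto fD$ identifies $A(D,q)$ with $\cP(A,AD,\omega)$. Every simple triple with $L$ free arises in this way.
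\end{remark}

\subsection{The classification}

The next lemma is a form of Posner's theorem that a differentially simple commutative ring has a unit \cite{Pos}. We include a proof, by a count of degrees and weights familiar from differential algebra, because the argument is used again in Section~\ref{sec6}.

\begin{lemma}\label{posner}
Let $S$ be a set of derivations of $A$, and let $J$ be minimal among the non-zero $S$-stable ideals of $A$. If $J^2=J$, then $J$ contains a non-zero finitely generated ideal $K$ of $A$ with $K^2=K$. Consequently, $J$ contains a non-zero idempotent.
\end{lemma}

\begin{proof}
Fix $0\neq a\in J$. By minimality, $J$ is generated as an ideal by the elements $w(a)$, where $w$ is a word in $S$, possibly empty. Since $a\in J^2$, there is a finite sum
\begin{equation}\label{quad}
a=\sum_jc_j\,u_j(a)\,v_j(a),
\end{equation}
with $c_j\in A$ and words $u_j,v_j$. From now on we use only words in the finitely many letters occurring in \eqref{quad}. Write $|w|$ for the length of $w$, and choose $r\geq1$ with $|u_j|+|v_j|\leq r$ for all $j$.

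Let $I(k,m)$ be the ideal generated by the products $w_1(a)\cdots w_k(a)$ with $\sum_i|w_i|\leq m$. Applying $w$ to \eqref{quad} gives $w(a)\in I(2,|w|+r)$. Hence $I(k,m)\subseteq I(k+1,m+r)$ for $k\geq1$, and so
\[
w(a)\in I\bigl(k,|w|+(k-1)r\bigr)\qquad\text{for all }k\geq1.
\]
In a generator of this ideal, at most $(|w|+(k-1)r)/(2r)$ of the $k$ words have length at least $2r$. For large $k$, at least two of them are therefore shorter than $2r$.

Let $K$ be the ideal generated by the finitely many elements $w(a)$ with $|w|<2r$. We have shown that every $w(a)$ lies in $K^2$, so $K=K^2$. Also $a\in K\subseteq J$. By Nakayama's lemma, $K$ is generated by an idempotent.
\end{proof}

\begin{theorem}\label{main}
Let $\F$ be any field of characteristic different from two.
\begin{enumerate}
\item A transposed Poisson algebra over $\F$ is simple and non-trivial if and only if it is isomorphic to $\cP(A,L,\omega)$ for a simple triple $(A,L,\omega)$.
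\item The isomorphisms $\cP(A,L,\omega)\to\cP(A',L',\omega')$ are exactly the maps $x\mapsto\varphi x\varphi^{-1}$, where $\varphi$ is an isomorphism of triples, and $\varphi$ is determined by this map.
\end{enumerate}
\end{theorem}

\begin{proof}
i) One implication is Proposition~\ref{construction}. Let $\cP$ be simple and non-trivial, and put $A=\cA(\cP)$. By the transposed Leibniz rule, $[\cP,\cP]$ is an ideal, so $[\cP,\cP]=\cP$. If $I$ is a non-zero stable ideal of $A$, then $I\cP$ is a non-zero ideal of $\cP$, by \eqref{leib} and because $P_x\in A$. Hence
\begin{equation}\label{IP}
I\cP=\cP.
\end{equation}

Let $J$ be the span of the elements $x(f)$ with $x\in\cP$ and $f\in A$. It is stable, and it is an ideal by \eqref{LR}. It is non-zero: otherwise \eqref{form} would give $P_{[x,y]}=0$ for all $x,y$, and the product would vanish. For every non-zero stable ideal $I$, equations \eqref{IP} and \eqref{LR} show that $J$ is spanned by the elements $(gx)(f)=g\,x(f)$ with $g\in I$. Thus
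\begin{equation}\label{JIJ}
J=IJ\subseteq I.
\end{equation}
In particular, $J$ is the smallest non-zero stable ideal and $J^2=J$.

By Lemma~\ref{posner}, $J$ contains an idempotent $e\neq0$. Derivations of a commutative algebra annihilate idempotents, so $Ae$ is stable. By \eqref{IP} the projection $e$ is surjective, that is, $e=1$. Therefore $J=A$, and by \eqref{JIJ} the only non-zero stable ideal of $A$ is $A$.

Write $1=\sum_{i=1}^mx_i(f_i)$. By \eqref{LR}, the maps $y\mapsto y(f_i)$ are $A$-linear and
\[
y=\sum_ix_i(f_i)y=\sum_iy(f_i)x_i\qquad\text{for all }y\in\cP.
\]
So $\cP$ is a finitely generated projective $A$-module, by the dual basis lemma. The same formula shows that the action $\cP\to\Der_\F(A)$, which is a homomorphism of Lie algebras and of $A$-modules, is injective. We identify $\cP$ with its image $L$.

Given a prime ideal $\mathfrak p$ of $A$, choose $i$ with $x_i(f_i)\notin\mathfrak p$. The relation $x_i(f_i)y=y(f_i)x_i$ shows that $x_i$ generates $L_{\mathfrak p}$. It does so freely, since a linear form takes an invertible value on it. Hence $L$ has rank one. Finally, $\omega(x)=P_x$ is non-zero, it is $A$-linear by \eqref{form}, and $x\circ y=\omega(x)y$. Thus $\cP=\cP(A,L,\omega)$.

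ii) An isomorphism of triples $\varphi$ gives an isomorphism $\Psi(x)=\varphi x\varphi^{-1}$ of transposed Poisson algebras. It satisfies $\Psi(fx)=\varphi(f)\Psi(x)$, which determines $\varphi$ because $L'$ is faithful.

Conversely, let $\Psi\colon L\to L'$ be an isomorphism of transposed Poisson algebras. Conjugation by $\Psi$ sends $P_x$ to $P_{\Psi x}$ and $Q_x$ to $Q_{\Psi x}$. By Proposition~\ref{construction}, it restricts to an isomorphism $\varphi\colon A\to A'$ with $\varphi(\omega(x))=\omega'(\Psi x)$ and $\varphi(x(f))=(\Psi x)(\varphi(f))$. The last equality means that $\Psi x=\varphi x\varphi^{-1}$.
\end{proof}

\begin{corollary}\label{charp}
Let $\F$ be any field of characteristic $p>2$. The simple non-trivial transposed Poisson algebras over $\F$, of any dimension, are up to isomorphism the algebras $A(D,q)$ with $D\neq0$, $q\neq0$ and $A$ a $D$-simple algebra. Two of them, $A(D,q)$ and $A'(D',q')$, are isomorphic if and only if there are an algebra isomorphism $\varphi\colon A\to A'$ and an invertible $h\in A'$ with
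\[
\varphi D\varphi^{-1}=hD',\qquad\varphi(q)=hq'.
\]
\end{corollary}

\begin{proof}
Let $(A,L,\omega)$ be a simple triple and $f\in A$. The ideal $Af^p$ is stable, so $f$ is nilpotent or invertible. Hence $A$ is local and $L$ is free. Now apply Remark~\ref{free} and Theorem~\ref{main}.
\end{proof}

\begin{remark}
In characteristic zero the algebra $A$ of a simple triple is a domain \cite{Pos}. So $\circ$ has no zero divisors. Moreover, $A$ and $L$ are infinite-dimensional, since a finite extension of $\F$ has no non-zero derivations over $\F$.

Corollary~\ref{charp} fails in this case. Let $X$ be a smooth complex projective curve of genus $g\geq2$, let $s\in X$ be a point that is not a Weierstrass point, and put $A=\mathbb C[X\setminus\{s\}]$ and $L=\Der_{\mathbb C}(A)$. A vector field that does not vanish at a point lowers any positive order of vanishing there, so $A$ is $L$-simple. Each non-zero regular differential form $\omega$ on $X\setminus\{s\}$ thus gives a simple triple. If $L$ were free, there would be a differential form with divisor $(2g-2)s$, and $s$ would be a Weierstrass point. Now, if an algebra $A'(D,q)$ is simple, then $A'$ is $D$-simple. Hence, by Remark~\ref{free} and Theorem~\ref{main}, $\cP(A,L,\omega)$ is not isomorphic to any $A'(D,q)$ with $A'$ unital.
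\end{remark}

\subsection{The classification in finite dimension}

Let $\K$ be a field of characteristic $p>2$. Let $\widehat\cO$ be the algebra of formal series $\sum_{i\geq0}a_it^{(i)}$ over $\K$, with
\[
t^{(i)}t^{(j)}=\binom{i+j}{i}t^{(i+j)},\qquad\partial t^{(i)}=t^{(i-1)},\qquad \partial 1=0.
\]
The \emph{order} of a non-zero series is the least $i$ with $a_i\neq0$. The number of different orders occurring in a finite-dimensional subspace equals its dimension. The $t^{(i)}$ with $i<p^n$ span the subalgebra $\cO(1;n)$. We put $\cW(1;n)=\cO(1;n)\partial$ and $\cW_n(q)=\cO(1;n)(\partial,q)$ for $n\geq1$ and $q\in\cO(1;n)$. In \cite{FO26} the parameter is the element $q\partial$ of $\cW(1;n)$.

Series $y,z$ without constant term have divided powers, see \cite[Chapter~2]{Str}, which satisfy $y^{(0)}=1$, $y^{(1)}=y$ and
\begin{gather*}
y^{(i)}y^{(j)}=\binom{i+j}{i}y^{(i+j)},\qquad\partial y^{(k)}=y^{(k-1)}\partial y,\\
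(y+z)^{(k)}=\sum_{i=0}^ky^{(i)}z^{(k-i)},\qquad(cy)^{(k)}=c^ky^{(k)}\quad(c\in\K).
\end{gather*}
In particular $y^p=0$, and if $k=\sum_ik_ip^i$ in base $p$, then $y^{(k)}$ is a non-zero scalar multiple of $\prod_i(y^{(p^i)})^{k_i}$. If the order $m$ of $y$ is a power of $p$, then $y^{(k)}$ has order $km$, because
\[
\frac{(km)!}{k!\,(m!)^k}=\prod_{i=1}^k\binom{im-1}{m-1}\equiv1\pmod p.
\]
A \emph{$p$-polynomial} is a linear combination of the monomials $X^{p^i}$, $i\geq0$.

Over an algebraically closed field, the next two lemmas belong to the theory of generalized Witt algebras begun by Ree \cite{Ree}; for Lemma~\ref{normal} over such a field see also \cite[Section~3]{LPX}. We give proofs that apply to the fields needed here. They start from the classical Taylor homomorphism.

\begin{lemma}\label{taylor}
Let $A$ be a $D$-simple $\K$-algebra of finite dimension $N$, with $D$ a $\K$-linear derivation, and suppose that there is a $\K$-algebra homomorphism $\varepsilon\colon A\to\K$. Then the characteristic polynomial $\chi$ of $D$ is a $p$-polynomial, and $(A,D)$ is isomorphic to $(\cO_\chi,\partial)$, where $\cO_\chi=\ker\chi(\partial)\subseteq\widehat\cO$.

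Conversely, for every monic $p$-polynomial $\chi$ of degree $N$, the space $\cO_\chi$ is a $\partial$-simple algebra on which $\partial$ has characteristic polynomial $\chi$. The orders of its non-zero elements are $0,\dots,N-1$.
\end{lemma}

\begin{proof}
For any monic $\chi$ of degree $N$, the equation $\chi(\partial)a=0$ is a linear recurrence for the coefficients of $a$. The coefficients $a_0,\dots,a_{N-1}$ can be chosen freely and determine the others. So $\cO_\chi$ has dimension $N$, its orders are $0,\dots,N-1$, and $\partial$ acts on it by a companion matrix of $\chi$.

By the Leibniz formula, $\tau(a)=\sum_i\varepsilon(D^ia)t^{(i)}$ defines a unital homomorphism $A\to\widehat\cO$ with $\tau D=\partial\tau$. Its kernel is $D$-stable, hence zero. By the Cayley--Hamilton theorem and a comparison of dimensions, $\tau(A)=\cO_\chi$. Write
\[
\chi(X+Y)-\chi(X)-\chi(Y)=\sum_{i,j<N}r_{ij}X^iY^j.
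\]
For $a,b\in\cO_\chi$, the sum $\sum r_{ij}a_ib_j$ is the constant term of $\chi(\partial)(ab)-b\,\chi(\partial)a-a\,\chi(\partial)b=0$. Hence all $r_{ij}$ vanish. So $\chi$ is additive, that is, a $p$-polynomial.

Conversely, if $\chi$ is a $p$-polynomial, then $\chi(\partial)$ is a derivation and its kernel is a unital subalgebra. A non-zero $\partial$-stable ideal contains an element of order zero, whose $p$-th power is a non-zero scalar.
\end{proof}

\begin{lemma}\label{normal}
Let $\K$ be perfect and let $\chi$ be a monic $p$-polynomial of degree $N=p^n$ with $n\geq1$. Then there is an algebra isomorphism $\cO(1;n)\to\cO_\chi$ that carries $\cW(1;n)$ onto $\cO_\chi\partial$.
\end{lemma}

\begin{proof}
Put $A=\cO_\chi$ and $B=\{a\in\widehat\cO:\partial a\in A\}$. Then $A\subseteq B$ and $\dim B/A=1$. Let $V_j$ be the set of all $y\in A$ without constant term such that $y^{(p^i)}\in A$ for $0\leq i\leq j$. Thus $V_0$ is a subspace of dimension $N-1$.

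Suppose that $V_j$ is a subspace. For $y\in V_j$ we have $y^{(k)}\in A$ for all $k<p^{j+1}$, and hence $y^{(p^{j+1})}\in B$. The map
\[
V_j\longrightarrow B/A,\qquad y\longmapsto y^{(p^{j+1})}+A,
\]
is additive, since the mixed terms of $(y+z)^{(p^{j+1})}$ lie in $A$. It is semilinear with respect to the automorphism $c\mapsto c^{p^{j+1}}$ of $\K$. So its kernel $V_{j+1}$ is a subspace of codimension at most one in $V_j$. By induction, $\dim V_{n-1}\geq N-n$.

Only $N-1-n$ of the integers $1,\dots,N-1$ are not powers of $p$. Hence some $y\in V_{n-1}$ has order $p^j$ with $j\geq0$. Then $y^{(p^{n-1})}\in A$ has order $p^{j+n-1}$. This order is less than $p^n$, so $j=0$. Consequently the elements $y^{(i)}$, $0\leq i<N$, lie in $A$ and have orders $0,\dots,N-1$, and $t^{(i)}\mapsto y^{(i)}$ is an isomorphism $\cO(1;n)\to A$. It carries $\partial$ to $(\partial y)^{-1}\partial$, where $\partial y$ is invertible in $A$ because it has order zero.
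\end{proof}

\begin{theorem}\label{findim}
Let $\cP$ be a simple finite-dimensional non-trivial transposed Poisson algebra over a field $\F$ of characteristic $p>2$. Then $\cP$ is a transposed Poisson algebra of dimension $p^n$, with $n\geq1$, over a finite extension $\K$ of $\F$, and the following statements hold.
\begin{enumerate}
\item If $\F$ is perfect, then $\cP\cong\cW_n(q)$ over $\K$ for some $q\neq0$.
\item In general, $\cP\otimes_\K\overline\K\cong\cW_n(q)$ over the algebraic closure $\overline\K$, for some $q\neq0$.
\end{enumerate}
Conversely, for every finite extension $\K$ of $\F$ and every $q\neq0$, the algebra $\cW_n(q)$ over $\K$ is simple and non-trivial as an algebra over $\F$.
\end{theorem}

\begin{proof}
By Corollary~\ref{charp}, $\cP=A(D,q)$ with $A$ a $D$-simple algebra and $D\neq0$. A non-zero element of $\K=\ker D$ generates a stable ideal, so it is invertible. Hence $\K$ is a field, finite over $\F$, and $D$ is $\K$-linear.

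If $\F$ is perfect, then so is $\K$. Since $a^p\in\K$ for all $a\in A$, we can define $\varepsilon(a)$ as the $p$-th root of $a^p$ in $\K$. This is a $\K$-algebra homomorphism. By Lemmas~\ref{taylor} and~\ref{normal}, the pair $(A,AD)$ is isomorphic to $(\cO(1;n),\cW(1;n))$, where $n\geq1$ because $D\neq0$. Transporting $\omega$ along this isomorphism proves i).

For ii) it is enough, by i), to show that $A\otimes_\K\overline\K$ is $D$-simple. In a non-zero stable ideal $I$ choose a non-zero element $u=\sum_{i=1}^sa_i\otimes c_i$ with $s$ minimal. The $c_i$ are then linearly independent over $\K$. The first coefficients of the elements of $I\cap\sum_iA\otimes c_i$ form a non-zero stable ideal of $A$, so we may assume $a_1=1$. Then $Du=0$ by minimality. Thus all $a_i$ lie in $\K$, and $u$ is a non-zero scalar.

The converse follows from Corollary~\ref{charp}, because $\cO(1;n)=\cO_\chi$ for $\chi=X^{p^n}$.
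\end{proof}

\begin{corollary}
Over an algebraically closed field of characteristic three, every simple finite-dimensional non-trivial transposed Poisson algebra is isomorphic to some $\cW_n(q)$. That is, \cite[Conjecture~3.6]{FO26} holds.
\end{corollary}

\section{Isomorphisms in the family $\cW_n(q)$}\label{sec4}

In this section $\F$ is algebraically closed of characteristic $p>2$. For $(p,n)\neq(3,1)$, a criterion for isomorphism was derived in \cite[Proposition~4.5]{FO26} from the automorphism group of $\cW(1;n)$. Theorem~\ref{main} gives one with no exceptional case.

\begin{proposition}
Let $q,q'\in\cO(1;n)$ be non-zero. Then $\cW_n(q)\cong\cW_n(q')$ if and only if $q'=\varphi(q)\,\partial(\varphi(t^{(1)}))$ for some automorphism $\varphi$ of $\cO(1;n)$ that normalizes $\cW(1;n)$.
\end{proposition}

\begin{proof}
An automorphism $\varphi$ normalizes $\cW(1;n)$ if and only if $\varphi\partial\varphi^{-1}=h\partial$ with $h$ invertible. Evaluating at $\varphi(t^{(1)})$ gives $h^{-1}=\partial(\varphi(t^{(1)}))$. Now apply Corollary~\ref{charp}.
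\end{proof}

For $p>3$, the unital algebras were reduced in \cite[Corollary~4.7]{FO26} to a family with $n$ parameters, without deciding which members are isomorphic. The following result solves the isomorphism problem for the unital algebras. For the non-unital ones we do not attempt a list without repetitions.

\begin{theorem}
The characteristic polynomial of $Q_1$ defines a bijection between the isomorphism classes of unital simple non-trivial transposed Poisson algebras of dimension $p^n$ and the polynomials
\[
X^{p^n}+c_{n-1}X^{p^{n-1}}+\dots+c_1X^p+c_0X,\qquad c_0,\dots,c_{n-1}\in\F.
\]
\end{theorem}

\begin{proof}
If $D\in L$ is the unit of $\cP(A,L,\omega)$, then $\omega(D)=1$ and $y=\omega(y)D$ for all $y\in L$. So the algebra is $A(D,1)$, and in this form $Q_1=D$. Since $\F$ is algebraically closed, there is a homomorphism $A\to\F$. By Lemma~\ref{taylor}, the characteristic polynomial $\chi$ of $Q_1$ has the stated form and the algebra is isomorphic to $\cO_\chi(\partial,1)$. By the same lemma and Corollary~\ref{charp}, every such $\chi$ occurs.
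\end{proof}

\section{Representations of the simple transposed Poisson algebras}\label{sec5}

\subsection{Reduction to twisted modules}

Following \cite{LB}, a \emph{representation} of $\cP$ is a triple $(\alpha,\beta,V)$ in which $\alpha$ is a representation of $(\cP,\circ)$ on $V$, $\beta$ is a representation of $(\cP,[\cdot,\cdot])$ on $V$, and
\begin{equation}\label{rep}
2\alpha(x)\beta(y)=\beta(x\circ y)+\beta(y)\alpha(x),\qquad2\alpha([x,y])=\beta(x)\alpha(y)-\beta(y)\alpha(x).
\end{equation}
Equivalently, $\cE=\cP\oplus V$ is a transposed Poisson algebra under $x\circ v=\alpha(x)v$, $[x,v]=\beta(x)v$ and $V\circ V=[V,V]=0$. The representation is \emph{trivial} if $\alpha=\beta=0$.

\begin{definition}
Let $(A,L,\omega)$ be a simple triple. A \emph{twisted $(A,L)$-module} is a unital $A$-module $V$ with a representation $\beta$ of the Lie algebra $L$ such that, as operators on $V$,
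\begin{equation}\label{twisted}
\beta(x)f-f\beta(x)=x(f),\qquad\beta(fx)=f\beta(x)-x(f)\qquad(x\in L,\ f\in A).
\end{equation}
\end{definition}

This notion does not involve $\omega$.

\begin{theorem}\label{reps}
Let $\cP=\cP(A,L,\omega)$ for a simple triple $(A,L,\omega)$.
\begin{enumerate}
\item A twisted $(A,L)$-module becomes a representation of $\cP$ on setting $\alpha(x)=\omega(x)$. Under this correspondence, submodules and module homomorphisms are the same as subrepresentations and homomorphisms of representations.
\item Every representation of $\cP$ is the direct sum of a trivial representation and one that comes from a twisted module.
\end{enumerate}
\end{theorem}

\begin{proof}
i) The relations \eqref{twisted} give $\beta(fy)+\beta(y)f=2f\beta(y)$, and for $f=\omega(x)$ this is the first relation in \eqref{rep}. They also give $\beta(x)\omega(y)=\beta(x\circ y)+2x(\omega(y))$, so the second relation follows from \eqref{form}. By Proposition~\ref{construction}, $A$ is spanned by the elements $x_1(\cdots x_k(\omega(y))\cdots)$, and these act as iterated commutators of $\beta(x_1),\dots,\beta(x_k)$ with $\alpha(y)$. This proves the assertion on submodules and homomorphisms.

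ii) Let $(\alpha,\beta,V)$ be a representation. We apply Theorem~\ref{structure} to $\cE=\cP\oplus V$. Let $B\subseteq\cA(\cE)$ be the subalgebra generated by the operators $x_1(\cdots x_k(P_y)\cdots)$ with $k\geq0$ and $x_i,y\in\cP$, the identity not being adjoined. It is stable under the action of $\cP$, and its elements preserve both $\cP$ and $V$. Restriction to $\cP$ is a homomorphism $\pi\colon B\to A$ that commutes with the action of $\cP$. It is surjective by Proposition~\ref{construction}.

Choose $e\in B$ with $\pi(e)=1$. For $x\in\cP$ and $f\in B$, relation \eqref{LR} gives $x(f)=(ex)(f)=e\,x(f)$. By \eqref{form} and $\cP=[\cP,\cP]$, every generator of $B$ is a sum of such elements $x(f)$. Hence $e$ is the unit of $B$.

If $f\in\ker\pi$ and $y\in\cP$, then $fP_y=P_{fy}=0$. Since $\ker\pi$ is stable under $\cP$, so is its annihilator in $B$. This annihilator is an ideal containing all $P_y$ with $y\in\cP$, so it equals $B$. Thus $\ker\pi=e\ker\pi=0$, and we identify $B$ with $A$.

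As $e$ is idempotent, $x(e)=0$ for $x\in\cP$. So $e$ commutes with all $\alpha(x)$ and $\beta(x)$, and $V=(1-e)V\oplus eV$ as representations. Each $f\in B$ is a $\frac12$-derivation of $\cE$, so on $V$ we have
\begin{equation}\label{half}
2f\beta(x)=\beta(fx)+\beta(x)f.
\end{equation}
For $f=e$ this gives $e\beta(x)=\beta(x)$. Also $e\alpha(x)=\alpha(x)$, so $(1-e)V$ is trivial. The space $eV$ is a unital $A$-module on which $\omega(x)$ acts as $\alpha(x)$. The first relation in \eqref{twisted} holds by the definition of $x(f)$, and the second follows from the first and \eqref{half}.
\end{proof}

Let $A[T;D]$ denote the ring of differential polynomials, generated by $A$ and $T$ with the relations $Tf-fT=D(f)$.

\begin{corollary}\label{ore}
If $L=AD$, then the twisted $(A,L)$-modules are the $A[T;D]$-modules, with $\beta(fD)=fT-D(f)$. Hence the non-trivial irreducible representations of a simple non-trivial algebra $A(D,q)$ correspond bijectively, up to isomorphism, to the simple $A[T;D]$-modules.
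\end{corollary}

\begin{proof}
Given a twisted module, put $T=\beta(D)$ and use \eqref{twisted}. Conversely, the stated formula for $\beta$ satisfies \eqref{twisted}, and
\[
[fT-D(f),\,gT-D(g)]=hT-D(h)\qquad\text{for }h=fD(g)-D(f)g.
\]
The last assertion follows from Theorem~\ref{reps}.
\end{proof}

\subsection{Irreducible representations of $\cW_n(q)$}

For $c\in\F$, let $M_q(c)$ be the space $\cO(1;n)$ on which $f\in\cW_n(q)$ acts by
\[
\alpha(f)v=qfv,\qquad\beta(f)v=f\partial(v)-\partial(f)v+cfv.
\]
For invertible $q$, it was shown in \cite[Theorem~5.15]{FO26} that every non-trivial finite-dimensional irreducible representation has this form with $c$ an element of $\cO(1;n)$. The next theorem covers all $q\neq0$ and removes the repetitions. A parallel result for bimodules over simple Novikov algebras is \cite[Theorem~B]{LPX}.

\begin{theorem}
Let $\F$ be algebraically closed of characteristic $p>2$ and let $0\neq q\in\cO(1;n)$. The irreducible representations of $\cW_n(q)$, of any dimension, are up to isomorphism the trivial one-dimensional representation and the representations $M_q(c)$ with $c\in\F$. They are pairwise non-isomorphic.
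\end{theorem}

\begin{proof}
Put $N=p^n$ and $R=\cO(1;n)[T;\partial]$. Under Corollary~\ref{ore}, $M_q(c)$ is the $R$-module $\cO(1;n)$ with $T=\partial+c$. It is simple because $\cO(1;n)$ is $\partial$-simple, and $c$ is recovered as the only eigenvalue of $T$.

Let $V$ be a simple $R$-module. Since $\partial^N=0$ on $\cO(1;n)$, the element $z=T^N$ is central. Moreover $R$, and hence $V$, is a finitely generated $\F[z]$-module. So $(z-\lambda)V\neq V$ for some $\lambda\in\F$, and then $(z-\lambda)V=0$ by simplicity. Writing $\lambda=c^N$, we get $(T-c)^NV=0$. Choose $v\neq0$ with $Tv=cv$. The map $f\mapsto fv$ is a non-zero homomorphism $M_q(c)\to V$ of simple modules, hence an isomorphism.
\end{proof}

\section{Further consequences}\label{sec6}

In this section $\F$ is again any field of characteristic different from two.

\subsection{Speciality as Gelfand--Dorfman algebras}

Sartayev \cite{Sar} identified transposed Poisson algebras with the commutative Gelfand--Dorfman algebras. A Gelfand--Dorfman algebra is \emph{special} if it embeds in a Poisson algebra with a derivation $d$ of both operations, in such a way that $x\circ y=x\,d(y)$ and $[x,y]=\{x,y\}$. Sartayev conjectured that all transposed Poisson algebras are special. This was verified for complex algebras of dimension three in \cite{ZHSC}.

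\begin{theorem}
Every transposed Poisson algebra is a special Gelfand--Dorfman algebra.
\end{theorem}

\begin{proof}
Put $A=\cA(\cP)$, and let $S=A\oplus\cP\oplus S^2_A(\cP)\oplus\cdots$ be the symmetric algebra of the $A$-module $\cP$. As for any Lie--Rinehart algebra, $S$ has a Poisson bracket with
\[
\{f,g\}=0,\qquad\{x,f\}=x(f),\qquad\{x,y\}=[x,y]\qquad(f,g\in A,\ x,y\in\cP).
\]
Indeed, these formulas make $A\oplus\cP$ a Lie algebra, so its symmetric algebra over $\F$ is a Poisson algebra. The algebra $S$ is the quotient of the latter by the ideal generated by the elements $1_A-1$, $f\cdot g-fg$ and $f\cdot x-fx$. This is a Poisson ideal, by \eqref{leib}, \eqref{LR} and the fact that $\cP$ acts on $A$ by derivations.

By \eqref{form}, the map $x\mapsto P_x$ is $A$-linear. So it extends to a derivation $d$ of the associative algebra $S$ with $d(A)=0$. The expression $d\{u,v\}-\{du,v\}-\{u,dv\}$ is a derivation in each argument. It clearly vanishes on the pairs $(f,g)$ and $(x,f)$. On a pair $(x,y)$ it equals $P_{[x,y]}+y(P_x)-x(P_y)$, which is zero by \eqref{form}. Hence $d$ is a derivation of the bracket as well. Finally, $\cP$ is the component of degree one of $S$, and $x\,d(y)=P_yx=x\circ y$.
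\end{proof}

\subsection{Simple transposed Poisson superalgebras}

A \emph{transposed Poisson superalgebra} is a superspace $\cP=\cP_{\bar0}\oplus\cP_{\bar1}$ with two even products whose Grassmann envelope is a transposed Poisson algebra. Simplicity refers to graded ideals. The next result shows that Theorem~\ref{main} also classifies the simple superalgebras. The analogous statement for finite-dimensional Novikov superalgebras was proved in \cite{LPX19}.

\begin{theorem}
If $\cP$ is a simple non-trivial transposed Poisson superalgebra, then $\cP_{\bar1}=0$.
\end{theorem}

\begin{proof}
Define $x(f)$ as the supercommutator of $Q_x$ and $f$, and define $A=\cA(\cP)$ as before. Apply Theorem~\ref{structure} to the Grassmann envelope, taking Grassmann coefficients in disjoint sets of generators, and cancel these coefficients. It follows that $A$ is supercommutative and that \eqref{LR} and \eqref{form} hold with the usual signs. In particular, for homogeneous elements,
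\[
x(f)y=(-1)^{|x||y|+|f|(|x|+|y|)}\,y(f)x,\qquad(gx)(f)=g\,x(f).
\]
Let $J$ be the span of all $x(f)$. The first two paragraphs of the proof of Theorem~\ref{main} apply to graded ideals. They show that $J\neq0$, that $J\cP=\cP$, and that $J=IJ\subseteq I$ for every non-zero graded stable ideal $I$ of $A$.

For odd $x$ and homogeneous $f$, the first relation above gives $x(f)x=0$. The second then gives $x(f)^2=(x(f)x)(f)=0$. Let $I$ be the ideal generated by $A_{\bar1}$ and all these elements $x(f)$. It is generated by homogeneous elements of square zero, so it is nil. It is also stable: an odd element of $\cP$ maps $A$ into $I$, while an even element $y$ preserves $A_{\bar1}$ and satisfies $y(x(f))=[y,x](f)+x(y(f))$.

Suppose that $I\neq0$, so that $J\subseteq I$. The count in the proof of Lemma~\ref{posner}, made with homogeneous elements and derivations, is not affected by signs. It gives a non-zero ideal $K=K^2$ contained in $J$ and generated by finitely many homogeneous elements. These are nilpotent, so $K$ is nilpotent, a contradiction.

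Hence $I=0$. Thus $A$ is purely even, and $y(f)x=\pm x(f)y=0$ for odd $x$, which means that $J\cP_{\bar1}=0$. Since $J$ is even and $J\cP=\cP$, we conclude that $\cP_{\bar1}=J\cP_{\bar1}=0$.
\end{proof}

\end{document}
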